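\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hscale=0.7,vscale=0.78]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pf}{Pf}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{The Second Homology of Groups of Real-Analytic Symplectic and Volume-Preserving Diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

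\begin{document}
\maketitle

\begin{abstract}
\noindent
The Hamiltonian vector fields on a closed symplectic manifold, and the exact divergence-free vector fields on a closed $3$-manifold, form Lie algebras with a finite-dimensional space of continuous central extensions. We show that this finiteness fails for the corresponding abstract groups of real-analytic diffeomorphisms. If such a group has countable abelianization, then its second rational homology is not spanned by countably many finite-dimensional families of cycles. In particular, $H_1$ or $H_2$ is always uncountable. For the full analytic symplectomorphism group of $\T^{2n}$, and the full analytic volume-preserving group of $\T^3$, no hypothesis is needed. The main step is a quantitative Sard theorem for the Goldman form on an infinite-dimensional space of flat bundles.
\end{abstract}

\section{Introduction}

The second homology $H_2(G,\Z)$ of a group of diffeomorphisms, taken without its topology, has two interpretations. It is the cobordism group of flat bundles over oriented surfaces with holonomy in $G$. If $G$ is perfect, it is also the kernel of the universal central extension of $G$.

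For groups that preserve a symplectic form or a volume form, the infinitesimal version of this invariant is understood. The Lie algebras of Hamiltonian and of exact divergence-free vector fields on a closed manifold have universal continuous central extensions with finite-dimensional kernel. This was predicted by Roger \cite{Roger} and proved in \cite{JV,JRV}. In the two cases considered below, the kernel is $H^1_{\mathrm{dR}}(M)$. At the group level one has continuous cocycles \cite{ILM}, and the discontinuous classes that Kotschick and Morita build from the flux homomorphism \cite{KM}. These take values in groups made from finitely many real parameters. It is natural to ask whether finitely many parameters always suffice to describe a flat bundle up to cobordism. We answer this question in the negative for real-analytic holonomy.

\subsubsection*{Finite-dimensional families of cycles}

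Throughout, $M$ is a closed connected real-analytic manifold of dimension $d\geq 2$, and $\sigma$ is an analytic $q$-form of one of two kinds:
\[
\sigma \text{ is symplectic } (q=2), \qquad\text{or}\qquad \sigma \text{ is a volume form and } d=q=3 .
\]
Let $\D$ be the group of analytic diffeomorphisms preserving $\sigma$. A vector field $X$ is \emph{exact} if $i_X\sigma$ is exact. We call a subgroup $G\subseteq\D$ \emph{admissible} if it is closed in $\D$ for the $C^\infty$-topology and contains the flows of all exact analytic vector fields. Examples are $\D$ itself, the group of analytic Hamiltonian diffeomorphisms (closed by \cite{Ono}), and the group of analytic exact volume-preserving diffeomorphisms (cf.\ \cite{Banyaga}). All homology is that of discrete groups.

Since $H_2$ is a vector space over $\Q$ after tensoring, and a single real parameter already gives uncountable dimension, we need a finer measure of size. A \emph{finite-dimensional family} is a set of integral bar cycles $\sum_{s=1}^S n_s(f_s,h_s)$, with $S$ and the $n_s$ fixed, whose tuples of entries form a subset of $C^0(M,M)^{2S}$ of finite upper box dimension. A subset of $H_2(G,\Q)$ is \emph{small} if it lies in the span of countably many such families. Countable sets are small. So are the classes of a smooth finite-parameter family of flat bundles, and so is the image of $H_2(K,\Q)$ for a finite-dimensional Lie group $K$ acting smoothly through $G$.

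\subsubsection*{The main result and its consequences}

\begin{theoremA}
\leavevmode
\begin{enumerate}
\item If $G$ is admissible and $H_1(G,\Z)$ is countable, then $H_2(G,\Q)$ is not small.
\item If $M$ is a torus and $\sigma$ has constant coefficients, then $H_2(\D,\Q)$ is not small.
\end{enumerate}
\end{theoremA}

Thus for \emph{every} $(M,\sigma)$, either $H_1$ or $H_2$ of the analytic Hamiltonian or exact volume-preserving group is uncountable (Corollary~\ref{cor:alt}). This holds even for $S^2$, $\C P^n$ and $S^3$, where the Lie algebra is perfect and has no non-trivial continuous central extension. On tori, the flat analytic bundles over one fixed surface are not exhausted, up to rational cobordism, by combinations from countably many finite-parameter families (Corollary~\ref{cor:torus}).

The result has two limits. We do not prove that these analytic groups are perfect, so for a general $M$ we obtain the alternative just stated, and not an unconditional statement about $H_2$. Also, the proof uses analyticity in an essential way, and it does not decide the question for $C^\infty$ diffeomorphisms.

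\subsubsection*{Flat bundles of large genus}

Both parts of Theorem~A follow from one statement. Its hypothesis, property (U), asks that short products of exact analytic flows be products of boundedly many commutators with uniform analytic bounds (Definition~\ref{def:U}).

\begin{theoremB}
Suppose that $G\subseteq\D$ has property \emph{(U)}. Then there is a closed oriented surface $\Sigma$ such that the classes in $H_2(\D,\Q)$ of the homomorphisms $\pi_1(\Sigma)\to G$ do not form a small set.
\end{theoremB}

The model for the proof is Mumford's theorem on zero-cycles \cite{Mumford}: a natural $2$-form on the space of cycles must vanish along any family of equivalent cycles. Our $2$-form is that of Atiyah--Bott and Goldman \cite{AB,Goldman}. To apply it, one must pass from a null-homology for each cycle to a differentiable family of null-homologies. That is a form of Sard's theorem, which fails in infinite dimensions even for polynomial maps \cite{Kupka}.

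We get around this by counting. To accuracy $e^{-k}$, an analytic null-homology is described by $O(k^d)$ numbers subject to a polynomial inequality of degree $O(k)$. The resulting failure of Sard's theorem costs a factor $\exp O(k^d\log k)$. On a surface of large genus, the Goldman form gains a factor $\exp(-ck^{d+1})$.

\subsubsection*{Outline and further references}

Section~\ref{sec:prelim} collects the analytic and homological tools. In Section~\ref{sec:A} we verify property (U) and deduce Theorem~A from Theorem~B, which is proved in Section~\ref{sec:B}. The appendix contains two lemmas on functions of finitely many variables.

The use of semialgebraic approximation in Sard-type theorems is due to Yomdin \cite{YC}. It was developed for maps from a Hilbert space to a fixed finite-dimensional space by Lerario, Rizzi and Tiberio \cite{LRT1,LRT2}. In our situation the dimension of the target has to grow with the accuracy. Herman proved that the identity component of the analytic diffeomorphism group of a torus is simple \cite{Herman74}, and we follow his use of Arnold's theorem. Tsuboi \cite{Tsuboi} proved perfectness for further manifolds, again without an invariant form. For open questions on analytic flat circle bundles, which our method does not reach, see \cite{KMM}.

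\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces of analytic functions}

Embed $M$ analytically in $\R^\nu$, and give it the induced metric. For small $\rho>0$, let $M_\rho\subseteq\C^\nu$ be the part of the complexification of $M$ within distance $\rho$ of $M$. The nearest-point retraction $r$ onto $M$ extends to a holomorphic retraction from a neighbourhood of $M$ in $\C^\nu$ onto the complexification.

Let $A_\rho$ be the real Hilbert space of square-integrable holomorphic functions on $M_\rho$ that are real on $M$, with norm $\|\cdot\|_\rho$. Using the embedding, we treat maps, vector fields and forms as tuples of functions. The norm $\|\cdot\|_\rho$ controls all derivatives on any thinner tube.

We use the following standard fact about flows. If $X_1,\dots,X_s$ are holomorphic vector fields on $M_\rho$ and $\sum\|X_j\|_\rho$ is below a threshold depending only on $\rho$, then the composite of their time-one maps is defined on $M_{\rho/2}$. There it is within $C\sum\|X_j\|_\rho$ of the identity, and it depends holomorphically on the fields, with a Lipschitz constant independent of $s$.

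\begin{lemma}\label{lem:width}
Let $\rho'<\rho$. There are subspaces $E_k\subseteq A_\rho$ with $\dim E_k\leq Ck^d$ such that every $f\in A_\rho$ is within $C2^{-k}\|f\|_\rho$ of $E_k$ in the norm of $A_{\rho'}$. For $\delta<1/2$, a fixed ball of $A_\rho$ is covered by $\exp(C\log^{d+1}(1/\delta))$ sets of $C^0(M)$-diameter at most $\delta$.
\end{lemma}
\begin{proof}
Cover the closure of $M_{\rho'}$ by finitely many coordinate balls whose doubles are relatively compact in $M_\rho$. The functions vanishing to order $k$ at all the centres form a closed subspace of codimension at most $Ck^d$. By the Schwarz lemma, they satisfy $\|f\|_{\rho'}\leq C2^{-k}\|f\|_\rho$. Let $E_k$ be the orthogonal complement. For the last assertion, take $k$ of order $\log(1/\delta)$, and cover a ball of $E_k$ by $(C/\delta)^{\dim E_k}$ small balls.
\end{proof}

For large $N$, let $\K_N$ be the set of $\gamma\in\D$ such that $\gamma$ and $\gamma^{-1}$ have norm at most $N$ in $A_{1/N}$. These sets increase to $\D$, and they are compact in the $C^\infty$-topology by Montel's theorem. Elements of $\K_N$ are uniformly Lipschitz on a thinner tube. Hence words of bounded length in elements of $\K_N$ lie in a single $\K_{N'}$.

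\subsection{An invariant pairing}

For exact $(q-1)$-forms, put
\[
\langle dH,dH'\rangle=\int_M HH'\,\sigma^{d/2}\quad (q=2),\qquad\qquad
\langle dA,dA'\rangle=\int_M A\wedge dA'\quad (q=3).
\]
In the first formula, $H$ and $H'$ have mean zero for $\sigma^{d/2}$. For arbitrary $(q-1)$-forms put $\langle\alpha,\alpha'\rangle=\langle\alpha^{\ex},\alpha'^{\,\ex}\rangle$, where $\alpha^{\ex}$ is the exact part in the Hodge decomposition. This pairing is symmetric and $L^2$-bounded. If $\alpha^{\mathrm h}$ denotes the harmonic part, then
\begin{equation}\label{eq:hodge}
\|\alpha-\alpha^{\ex}\|_{L^2}\leq C\big(\|d\alpha\|_{L^2}+\|\alpha^{\mathrm h}\|_{L^2}\big).
\end{equation}
Let $\gamma$ be an orientation-preserving diffeomorphism, and let $\alpha,\alpha'$ be exact. A change of variables gives
\begin{equation}\label{eq:inv}
|\langle\gamma^*\alpha,\gamma^*\alpha'\rangle-\langle\alpha,\alpha'\rangle|\leq C\,\|\gamma^*\sigma-\sigma\|_{C^0}\|\alpha\|_{L^2}\|\alpha'\|_{L^2},
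\end{equation}
where $C$ depends only on $C^1$-bounds for $\gamma^{\pm1}$. For $q=3$ the left side is zero.

\begin{lemma}\label{lem:test}
There are $\rho_0,R>0$, integers $1\leq k_1\leq k_2\leq\cdots$, and exact analytic vector fields $X_j,Y_j$ such that
\[
\langle i_{X_j}\sigma,i_{Y_l}\sigma\rangle=\delta_{jl},\qquad \|X_j\|_{\rho_0},\ \|Y_j\|_{\rho_0}\leq e^{Rk_j}.
\]
The number $m(k)$ of indices with $k_j\leq k$ satisfies $k^d/d!\leq m(k)\leq Ck^d$.
\end{lemma}
\begin{proof}
Choose affine functions $u_1,\dots,u_d$ on $\R^\nu$ that give a chart on an open subset of $M$, whose image contains a cube centred at $0$. Expansion in Legendre polynomials shows that a polynomial $P(u)$ of degree at most $k$, where $k\geq1$, is bounded on any fixed complex ball by $e^{Ck}\|P\|_{L^2(\mathrm{cube})}$.

If $q=2$, orthonormalize the polynomials in $u$ in $L^2(\sigma^{d/2})$, in order of degree, and discard the constant. Let $X_j=Y_j$ be the Hamiltonian fields of the resulting functions, and let $k_j$ be their degrees.

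If $q=3$, orthonormalize the forms $d(P\,du_2)$, with $P$ divisible by $u_1$, for the Riemannian $L^2$-product and in order of the degree of $P$. Call the resulting forms $\alpha_j$. The coefficient of $du_1\wedge du_2$ in the chart is $\partial_1P$, which determines $P$, so the exponential bound holds again. Define $i_{X_j}\sigma=\alpha_j$ and $i_{Y_j}\sigma=d{*}\alpha_j$. Then $\langle\alpha_j,d{*}\alpha_l\rangle=\int{*}\alpha_l\wedge\alpha_j=\delta_{jl}$.

In both cases, counting polynomials gives the bounds on $m(k)$.
\end{proof}

We fix $\rho_0$, $R$ and these vector fields for the rest of the paper.

\subsection{Surfaces and the Goldman form}

In the bar complex, $\partial(f,h)=(h)-(fh)+(f)$. Given $a=(a_1,\dots,a_g)$ and $b=(b_1,\dots,b_g)$, put $c_i=a_ib_ia_i^{-1}b_i^{-1}$ and $w_i=c_1\cdots c_i$. The chain
\begin{equation}\label{eq:Z}
Z(a,b)=\sum_{i=1}^g\big((c_i,b_ia_i)-(a_i,b_i)+(b_i,a_i)\big)-\sum_{i=2}^g(w_{i-1},c_i)
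\end{equation}
has boundary $(w_g)$. It represents a surface of genus $g$ with one boundary component. If $Z(a,b)$ and $Z(a',b')$ have the same boundary, their difference represents a flat bundle over a closed surface.

A first-order variation $\dot\gamma$ of a smooth map $\gamma:M\to M$ determines the $(q-1)$-form
\[
\alpha_\gamma=\sigma_\gamma(\dot\gamma,d\gamma\,\cdot\,,\dots).
\]
Since $\sigma$ is closed, the variation of $\gamma^*\sigma$ is $d\alpha_\gamma$. Given two variations of a pair $(f,h)$, with associated forms $\alpha$ and $\alpha'$, define
\begin{equation}\label{eq:Omega}
\Omega(f,h)=\langle h^*\alpha_f,\alpha'_h\rangle-\langle h^*\alpha'_f,\alpha_h\rangle .
\end{equation}
We extend $\Omega$ linearly to $2$-chains. This is Goldman's cup product formula \cite{Goldman}.

\section{Commutator length and the proof of Theorem A}\label{sec:A}

\begin{definition}\label{def:U}
A subgroup $G\subseteq\D$ has \emph{property (U)} if there are $\varepsilon>0$ and $N$ with the following property. Whenever $V_1,\dots,V_s$ are exact vector fields with $\sum\|V_j\|_{\rho_0}\leq\varepsilon$, the composite of their time-one maps is a product of $N$ commutators of elements of $G\cap\K_N$.
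\end{definition}

\subsection{Groups with countable abelianization}

\begin{proposition}\label{prop:baire}
An admissible group with countable abelianization has property \emph{(U)}.
\end{proposition}
\begin{proof}
Consider the Banach space of sequences $V=(V_j)$ of exact vector fields with norm $\sum\|V_j\|_{\rho_0}$, and write $\varphi_{V_j}$ for the time-one maps. On a small closed ball $B$, the limit
\[
\Phi(V)=\lim_{s\to\infty}\varphi_{V_s}\circ\cdots\circ\varphi_{V_1}
\]
exists uniformly on $M_{\rho_0/2}$ and depends continuously on $V$. It is an analytic diffeomorphism preserving $\sigma$, and it lies in $G$ because $G$ is closed in $\D$.

Let $t_1,t_2,\dots$ represent the cosets of $[G,G]$, and let $P_N$ be the compact set of products of $N$ commutators of elements of $G\cap\K_N$. The closed sets $\Phi^{-1}(t_iP_N)$ cover $B$. By Baire's theorem, one of them contains a ball of some radius $\varepsilon>0$, whose centre $V^0$ we may take to be finitely supported.

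Append to $V^0$ a finite sequence of total norm at most $\varepsilon$, and let $y$ be the composite of its time-one maps. Then $y\Phi(V^0)$ and $\Phi(V^0)$ both lie in $t_iP_N$, so $y\in t_iP_NP_N^{-1}t_i^{-1}$. This is a product of $2N$ commutators of elements of $G\cap t_i\K_Nt_i^{-1}$, and this set lies in a fixed $\K_{N'}$.
\end{proof}

\subsection{Tori}

Write $R_\theta$ for translation by $\theta$. We use the following theorem of Arnold and Moser \cite{Arnold,Moser}, see also the appendix of \cite{Herman79}. Let $\theta\in\R^d$ be Diophantine and let $\rho>0$. If $f-\id$ is real, periodic, holomorphic and sufficiently small on the strip of width $\rho$, then
\[
f\circ R_\theta=R_\lambda\circ h\circ R_\theta\circ h^{-1}
\]
for some $\lambda\in\R^d$ and some analytic diffeomorphism $h$ of $\R^d$ with $h-\id$ periodic. The maps $h^{\pm1}-\id$ are uniformly bounded on a fixed thinner strip.

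\begin{proposition}\label{prop:torus}
If $M=\T^d$ and $\sigma$ is constant, then $\D$ has property \emph{(U)}.
\end{proposition}
\begin{proof}
Let $f$ be a composite as in Definition~\ref{def:U}, lifted to $\R^d$, with $\varepsilon$ small enough for the theorem to apply. Exact vector fields have mean zero, and the mean displacement is additive on volume-preserving maps. So $f-\id$ has mean zero.

The volume-preserving map $F=R_{-\lambda}fR_\theta$ therefore has mean displacement $\theta-\lambda$. As $F=hR_\theta h^{-1}$, we also have $F^n-\id=n\theta+O(1)$. Hence $\lambda=0$.

The form $h^*\sigma$ is invariant under $R_\theta$, so it is constant. It is cohomologous to $\sigma$, so it equals $\sigma$. Thus $f=[h,R_\theta]$, with $h$ and $R_\theta$ in a fixed $\K_N$.
\end{proof}

\subsection{The proof of Theorem A}

\begin{proof}[Proof of Theorem A]
The group in question has property (U) by Proposition~\ref{prop:baire} or Proposition~\ref{prop:torus}. If its second rational homology were small, then so would be its image in $H_2(\D,\Q)$. This contradicts Theorem~B.
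\end{proof}

\begin{corollary}\label{cor:alt}
For every admissible $G$, at least one of $H_1(G,\Z)$ and $H_2(G,\Z)$ is uncountable. If $G$ is perfect, then the kernel of its universal central extension has uncountable rank.
\end{corollary}
\begin{proof}
A subspace of countable dimension is small, so this follows from Theorem~A.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $\sigma$ be a constant symplectic form on $\T^{2n}$, or a constant volume form on $\T^3$. There is a closed surface $\Sigma$ with the following property. For any countable collection of finite-dimensional families, some flat analytic $\sigma$-preserving torus bundle over $\Sigma$ has no non-zero multiple that is cobordant, through such bundles, to an integral combination of members of these families.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:torus} with Theorem~B.
\end{proof}

\section{Flat bundles of large genus}\label{sec:B}

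We now prove Theorem~B. Fix $\varepsilon$ and $N$ as in Definition~\ref{def:U}. The genus $g$ will be chosen at the end, in terms of two constants $C_1$ and $C_2$ that \emph{do not depend on $g$}. All other constants may depend on $g$.

\subsection{A cube of cycles}

Let $Q$ be the set of sequences $p=(x_{ij},y_{ij})$, with $1\leq i\leq g$, $j\geq1$ and entries in $[-1,1]$. We give $Q$ the product topology and the uniform product probability measure. Put $s_j=\kappa e^{-(R+1)k_j}$, and let $a_i(p)$ and $b_i(p)$ be the time-one maps of
\[
\sum_j s_jx_{ij}X_j\qquad\text{and}\qquad\sum_j s_jy_{ij}Y_j .
\]
Note that $\sum_je^{-k_j}<\infty$. We choose $\kappa=\kappa(g)>0$ so small that the following two conditions hold.
\begin{itemize}
\item For complex $p$ with $|p|_\infty<3$, all words of length at most $4g$ in $a_i(p)^{\pm1}$ and $b_i(p)^{\pm1}$ are defined on $M_{\rho_0/2}$ and map $M$ into $M_{\rho_0/4}$.
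\item For $p\in Q$, property (U) applies to $w_g(p)=\prod_i[a_i(p),b_i(p)]$.
\end{itemize}

For each $p\in Q$, write $w_g(p)$ as a product of $N$ commutators in $G\cap\K_N$. Call the corresponding chain \eqref{eq:Z} the \emph{cap} $Z'(p)$. No regularity in $p$ is assumed. With $Z(p)=Z(a(p),b(p))$, the cycle
\[
z(p)=Z(p)-Z'(p)
\]
represents a flat bundle with holonomy in $G$ over the surface of genus $g+N$.

The entries of all caps lie in one set $\K_{N'}$, independent of $g$. By Lemma~\ref{lem:width}, there is a constant $C_1$, independent of $g$, such that the caps can be divided into at most
\begin{equation}\label{eq:caps}
\exp\big(C_1\log^{d+1}(1/\delta)\big)
\end{equation}
classes, in each of which the entries vary by at most $\delta$ in $C^0$.

For $k\geq1$, let $\xi\in\R^{2\ell}$ denote the coordinates of $p$ with $k_j\leq k$, so that $\ell=g\,m(k)$. We call the remaining coordinates the \emph{tail}. Evaluating \eqref{eq:Omega} on $Z(p)$, for variations of $\xi$, gives an alternating form $\Omega_p$ on $\R^{2\ell}$.

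\begin{lemma}\label{lem:pf}
There is a constant $C_2$, independent of $g$, with the following property. For all large $k$ and every $p\in Q$,
\[
|\Pf\Omega_{tp}|\geq e^{-C_2k\ell}
\]
for at least three quarters of the $t\in[\frac12,1]$.
\end{lemma}
\begin{proof}
At $p=0$, the maps $c_i$ and $w_i$ have vanishing first variation. Lemma~\ref{lem:test} then gives
\[
\Omega_0=-2\sum_{i,\ k_j\leq k}s_j^2\,dx_{ij}\wedge dy_{ij},
\qquad\text{so}\qquad
|\Pf\Omega_0|\geq\big(\kappa^2e^{-2(R+1)k}\big)^{\ell}.
\]
The matrix entries of $\Omega_{tp}$ extend holomorphically to $|t|<3$, with a bound $C$ independent of $k$ and $p$. By Hadamard's inequality, $|\Pf\Omega_{tp}|\leq(C\sqrt{2\ell})^{\ell}$ on this disc. For large $k$, Lemma~\ref{lem:remez} therefore applies with $A=(2R+3)k\ell$.
\end{proof}

\subsection{Approximate null-homologies}

Suppose from now on that the classes of the cycles $z(p)$ form a small subset of $H_2(\D,\Q)$. Integral combinations from countably many finite-dimensional families again form countably many such families. So for each $p\in Q$ we have
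\begin{equation}\label{eq:null}
nZ(p)-nZ'(p)-z'=\partial W .
\end{equation}
Here $n\geq1$, $W$ is an integral $3$-chain of $\D$, and $z'$ belongs to one of countably many fixed finite-dimensional families.

\paragraph{Types.}
List the distinct elements $\gamma_1,\dots,\gamma_I$ of $\D$ that occur as entries in $Z(p)$, $Z'(p)$, $z'$, $W$ or the faces of the simplices of $W$. When $\gamma_i\gamma_j$ is in the list, denote its index by $ij$. We record the following data:
\begin{itemize}
\item the integer $n$ and the family containing $z'$;
\item the partial multiplication $(i,j)\mapsto ij$;
\item the coefficient of each simplex in the four chains, and the index of each of its entries;
\item an integer $N''$ such that all $\gamma_i$ lie in $\K_{N''}$.
\end{itemize}
Then \eqref{eq:null} holds as an identity between formal sums of tuples of indices.

Let $\mathcal H=(A_{1/(2N'')})^{\nu I}$. For $\gamma^0\in\K_{N''}^I$ and $v\in\mathcal H\otimes\C$, put
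\[
\gamma_i(v)=r\circ(\gamma_i^0+v_i).
\]
There is $\theta\in(0,1]$, depending on $\gamma^0$, with the following properties. For $\|v\|<2\theta$, these maps and their pairwise composites are holomorphic in $v$ and uniformly bounded on a fixed tube. For real $v$ with $\|v\|\leq\theta$, they are orientation-preserving diffeomorphisms of $M$ with uniformly $C^1$-bounded inverses.

The set $\K_{N''}^I$ is compact in $\mathcal H$, so finitely many of the balls $\|\gamma-\gamma^0\|<\theta/4$ cover it. We fix such a cover, and add to the recorded data a ball containing $(\gamma_1,\dots,\gamma_I)$. The result is the \emph{type} $\tau$ of $p$. There are countably many types. Let $Q_\tau$ be the closure of the set of parameters of type $\tau$.

\paragraph{Equations.}
Fix a type, an integer $k$ and a tail. Also fix the tuple $f=(f_e)$ of entries of $Z'$ and $z'$ belonging to one parameter of this type. For $x=(\xi,v)$, let $F(x)$ be the tuple of the following functions on $M$:
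\begin{enumerate}
\item $\gamma_{ij}(v)-\gamma_i(v)\circ\gamma_j(v)$, whenever $ij$ is defined;
\item $\gamma_i(v)^*\sigma-\sigma$, for every $i$;
\item $\gamma_{i(e)}(v)-e(p)$, for every entry $e(p)$ of $Z(p)$;
\item $\gamma_{i(e)}(v)-f_e$, for every entry $e$ of $Z'$ or $z'$.
\end{enumerate}
Here $i(e)$ is the recorded index of $e$, and $p$ consists of $\xi$ and the tail.

The map $F$ is holomorphic and bounded for $|\xi|_\infty<3$ and $\|v\|<2\theta$, with values in the bounded holomorphic functions on a fixed tube. We use the norm $\|x\|=\max(|\xi|_\infty,\|v\|)$. A real point $x$ with $|\xi|_\infty\leq1$ and $\|v\|\leq\theta$ is a \emph{$\delta$-solution} if $\|F(x)\|_{L^2(M)}\leq\delta$.

From now on, constants may depend on $g$ and the type, but not on $k$, the tail or $f$.

\subsubsection{The local estimate}

\begin{proposition}\label{prop:local}
Let $\mathcal S$ be a set of $O(\eta^4)$-solutions of diameter at most $\eta\leq1$. Let $x_*\in\mathcal S$, with parameter $p_*$. Then $\mathcal S$ is a union of at most $C\eta^{-C}$ subsets such that any three points $x,x',x''$ in the same subset satisfy
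\[
|\Omega_{p_*}(\xi'-\xi,\xi''-\xi)|\leq C\eta^3 .
\]
\end{proposition}
\begin{proof}
By the Cauchy estimates, $F$ and its first two derivatives in $x$ are bounded in every $C^s(M)$. Interpolation with the $L^2$-bound gives $\|F(x)\|_{C^1}=O(\eta^2)$ on $\mathcal S$. If $u$ is the difference of two points of $\mathcal S$, Taylor's formula at $x_*$ then yields
\begin{equation}\label{eq:lin}
\|DF(x_*)u\|_{C^1}=O(\eta^2).
\end{equation}
Write $\gamma_i=\gamma_i(v_*)$. Let $\dot\gamma_i$ be its variation in the direction $u$, and let $\alpha_i$ be the associated form. These depend linearly on $u$ and are $O(\eta)$ in every $C^s$.

The harmonic parts of the forms associated to $x-x_*$ lie in a ball of radius $O(\eta)$ in a space of fixed dimension. Divide $\mathcal S$ into $C\eta^{-C}$ subsets on which they vary by at most $\eta^2$. Take $x,x',x''$ in one subset. Let $\alpha_i$ belong to $x'-x$, and $\alpha_i'$ to $x''-x$.

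By \eqref{eq:lin} and item (2), we have $d\alpha_i=O(\eta^2)$. So \eqref{eq:hodge} gives
\begin{equation}\label{eq:exact}
\|\alpha_i-\alpha_i^{\ex}\|_{L^2}=O(\eta^2).
\end{equation}
The variation of $\gamma_i\circ\gamma_j$ is $\dot\gamma_i\circ\gamma_j+d\gamma_i(\dot\gamma_j)$. Its associated form is
\[
\gamma_j^*\alpha_i+(\gamma_i^*\sigma)_{\gamma_j}(\dot\gamma_j,d\gamma_j\,\cdot\,,\dots).
\]
By items (1) and (2), together with \eqref{eq:lin}, it follows that
\begin{equation}\label{eq:cocycle}
\alpha_{ij}=\gamma_j^*\alpha_i+\alpha_j+O(\eta^2)\quad\text{in }C^0 .
\end{equation}
The same estimates hold for the $\alpha'_i$.

Put $B(i,j)=\langle\gamma_j^*\alpha_i,\alpha'_j\rangle$, and let $(i,j,l)$ be a simplex of $W$. We have $\gamma_{jl}^*\alpha_i=\gamma_l^*\gamma_j^*\alpha_i+O(\eta^3)$. Using \eqref{eq:cocycle}, we obtain, up to errors $O(\eta^3)$,
\begin{align*}
B(ij,l)&=\langle\gamma_l^*\gamma_j^*\alpha_i,\alpha'_l\rangle+B(j,l),\\
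B(i,jl)&=\langle\gamma_l^*\gamma_j^*\alpha_i,\alpha'_l\rangle+\langle\gamma_l^*\gamma_j^*\alpha_i,\gamma_l^*\alpha'_j\rangle .
\end{align*}
By \eqref{eq:exact} and \eqref{eq:inv}, the last term equals $B(i,j)+O(\eta^3)$. Hence
\[
B(j,l)-B(ij,l)+B(i,jl)-B(i,j)=O(\eta^3).
\]
The same holds with $\alpha$ and $\alpha'$ interchanged, so $\Omega(\partial W)=O(\eta^3)$.

It remains to evaluate $\Omega$ on the left side of \eqref{eq:null}. For an entry of $Z'$ or $z'$, item (4) and \eqref{eq:lin} give $\dot\gamma_{i(e)}=O(\eta^2)$. So these two chains contribute $O(\eta^4)$. For an entry of $Z$, item (3) shows that $\gamma_{i(e)}$ and its variation agree with $e(p_*)$ and its variation up to $O(\eta^2)$ in $C^1$. So $nZ$ contributes $n\,\Omega_{p_*}(\xi'-\xi,\xi''-\xi)+O(\eta^3)$, and the estimate follows.
\end{proof}

The next lemma turns this into a bound on volume. We write $|S|$ for outer Lebesgue measure.

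\begin{lemma}\label{lem:vol}
Let $\Omega$ be a symplectic form on $\R^{2\ell}$, and let $S$ be a bounded set with $|\Omega(\xi'-\xi,\xi''-\xi)|\leq a$ for all $\xi,\xi',\xi''\in S$. Then
\[
|S|\leq\frac{(4\sqrt{2\ell}\,a)^\ell}{|\Pf\Omega|}.
\]
\end{lemma}
\begin{proof}
We may assume that $S$ is compact and not contained in a hyperplane. Choose a simplex of maximal volume with vertices $\xi_0,\dots,\xi_{2\ell}\in S$, and put $u_i=\xi_i-\xi_0$. By Cramer's rule, $S-\xi_0$ has coordinates in $[-1,1]$ with respect to the $u_i$. Thus $|S|\leq4^\ell|\det(u_i)|$. By Hadamard's inequality,
\[
|\det(u_i)|\,|\Pf\Omega|=|\Pf(\Omega(u_i,u_j))|\leq(\sqrt{2\ell}\,a)^\ell.\qedhere
\]
\end{proof}

\subsubsection{The global count}

\begin{proof}[Proof of Theorem B]
Choose the genus so that
\begin{equation}\label{eq:genus}
g>d!\;C_1\,(4C_2+4)^{d+1}.
\end{equation}
We derive a contradiction from the assumption that the classes of the $z(p)$ form a small set.

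\paragraph{A slice of large measure.}
Give $[\frac12,1]\times Q$ its product probability measure. The closed sets $Q_\tau$ cover $Q$. So there is a finite set $T$ of types such that $tp\in\bigcup_{\tau\in T}Q_\tau$ with probability at least $3/4$.

Let $k$ be large. By Lemma~\ref{lem:pf} and Fubini's theorem, there are $t\in[\frac12,1]$, a type $\tau\in T$ and a tail such that the set
\[
S=\big\{\xi\in[-t,t]^{2\ell}\ :\ p\in Q_\tau,\ \ |\Pf\Omega_p|\geq e^{-C_2k\ell}\big\}
\]
satisfies
\begin{equation}\label{eq:lower}
|S|\geq\frac{(2t)^{2\ell}}{2\,\#T}\geq\frac1{2\,\#T}.
\end{equation}
As before, $p$ consists of $\xi$ and the tail. Since $T$ is finite, the constants below are independent of $k$. Put
\[
\eta=e^{-(C_2+1)k},\qquad\delta=\eta^4 .
\]

\paragraph{Fixing the cap.}
For $\xi\in S$, choose a parameter $p'$ of type $\tau$ such that the entries of $Z(p')$ are within $\delta$ of those of $Z(p)$. Divide $S$ into classes on which the entries of the chains $Z'$ and $z'$ belonging to $p'$ vary by at most $\delta$. By \eqref{eq:caps}, and because $z'$ lies in a finite-dimensional family, the number of classes is at most
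\begin{equation}\label{eq:classes}
\exp\big(C_1(4C_2+4)^{d+1}k^{d+1}+O(k)\big).
\end{equation}
Let $S'$ be one class. Define $F$ using the tuple $f$ of one of its members. For every $\xi\in S'$, the relation \eqref{eq:null} for $p'$ provides an $O(\delta)$-solution $(\xi,v)$ with $\|v\|\leq\theta/4$ and with $v$ bounded in $A_{1/N''}$.

\paragraph{Reduction to a polynomial.}
By Lemma~\ref{lem:width}, there is a subspace $E\subseteq\mathcal H$ of dimension $D=O(k^d)$ that approximates all these $v$ to within $\delta$. So each $\xi\in S'$ has an $O(\delta)$-solution with $v\in E$ and $\|v\|\leq\theta/2$.

The function $\|F\|_{L^2}^2$ has a bounded holomorphic extension to $\{|\xi|_\infty<2,\ \|v\|<2\theta\}$. Its homogeneous Taylor term of degree $j$ at the origin is therefore $O(2^{-j})$ on $\{|\xi|_\infty\leq1,\ \|v\|\leq\theta\}$. Hence, on this part of $\R^{2\ell}\times E$, it is within $\delta^2$ of a polynomial $P$ of degree $\Delta=O(k)$.

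Apply Lemma~\ref{lem:select} to $P$, with $\lambda=C\delta^2$. We obtain $O(\delta)$-solutions $(\xi,v(\xi))$ for all $\xi\in S'$. They are covered by at most
\[
(4\Delta)^{2\ell+D}\big(17(2\ell+D)^{3/2}/\eta\big)^{2\ell}=e^{O(k^d\log k)}\,\eta^{-2\ell}
\]
sets of diameter at most $\eta$.

\paragraph{Conclusion.}
Apply Proposition~\ref{prop:local} to the solutions in each of these sets. Its base point lies over $S$, so $|\Pf\Omega_{p_*}|\geq e^{-C_2k\ell}$. By Lemma~\ref{lem:vol}, the projection of each set to $\R^{2\ell}$ has measure at most
\[
C\eta^{-C}\big(C\sqrt{\ell}\,\eta^3\big)^\ell e^{C_2k\ell}.
\]
It follows that
\[
|S'|\leq e^{O(k^d\log k)}\,\eta^{\ell}e^{C_2k\ell}=\exp\big(-k\ell+O(k^d\log k)\big).
\]
Multiply by \eqref{eq:classes}, and use $\ell\geq gk^d/d!$. This gives
\[
\log|S|\leq\Big(C_1(4C_2+4)^{d+1}-\frac g{d!}\Big)k^{d+1}+O(k^d\log k).
\]
By \eqref{eq:genus}, the right side tends to $-\infty$ as $k\to\infty$, contradicting \eqref{eq:lower}. So Theorem~B holds with $\Sigma$ of genus $g+N$.
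\end{proof}

\appendix
\section{Appendix}

\subsection{Small values of holomorphic functions}

The following is a weak form of Cartan's classical estimate.

\begin{lemma}\label{lem:remez}
There is an absolute constant $C_0$ with the following property. Let $h$ be holomorphic on $|t|<3$, with $|h|\leq e^A$ and $|h(0)|\geq e^{-A}$, where $A>0$. Then $|h(t)|\geq e^{-C_0A}$ for at least three quarters of the $t\in[\frac12,1]$.
\end{lemma}
\begin{proof}
The function $u=A-\log|h|$ is non-negative and superharmonic, and $u(0)\leq2A$. By the Riesz decomposition, it is the sum of a non-negative harmonic function and a Green potential.

The harmonic part is at most $Cu(0)$ on $[\frac12,1]$, by Harnack's inequality. The Green function $\Gamma$ of the disc satisfies $\int_{1/2}^1\Gamma(t,\zeta)\,dt\leq C\,\Gamma(0,\zeta)$ for every $\zeta$. For $|\zeta|\geq2$ this is again Harnack's inequality. For $|\zeta|\leq2$, the left side is bounded above and $\Gamma(0,\zeta)$ is bounded below.

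Hence $\int_{1/2}^1u\,dt\leq CA$, and Chebyshev's inequality gives the result.
\end{proof}

\subsection{Selecting approximate zeros of a polynomial}

We need a bound of Basu, Pollack and Roy \cite{BPR}. Let $V\subseteq\R^K$ be a real algebraic set of dimension $n$, defined by polynomials of degree at most $e$. Then $s$ further polynomials of degree at most $e$ realize at most
\[
\sum_{j=0}^n\binom sj4^j\,e(2e-1)^{K-1}
\]
sign conditions on $V$. The next lemma is an elementary substitute for the approximate definable choice of \cite{LRT2}, with explicit dependence on both dimensions.

\begin{lemma}\label{lem:select}
Let $P$ be a real polynomial on $\R^n\times\R^D$ of degree at most $\Delta$, where $\Delta\geq1$. Put $K=n+D$, and let $\lambda>0$ and $\theta,\eta\in(0,1]$. Suppose that for every $\xi$ in a set $S\subseteq[-1,1]^n$ there is $v$ with $|v|\leq\theta/2$ and $|P(\xi,v)|\leq\lambda$.

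Then there is a map $v:S\to\R^D$ with $|v(\xi)|\leq\theta$ and $|P(\xi,v(\xi))|\leq2\lambda$, whose graph is covered by at most $(4\Delta)^K(17K^{3/2}/\eta)^n$ sets of diameter at most $\eta$.
\end{lemma}
\begin{proof}
Put
\[
\Psi(\xi,v)=\frac{|v|^2}{\theta^2}+\frac{P(\xi,v)^2}{4\lambda^2}.
\]
By Sard's theorem, the map $\nabla_v\Psi:\R^K\to\R^D$ has a regular value $a$ with $|a|\leq1/(8\theta)$. For $\xi\in S$, let $v(\xi)$ minimize the coercive function $v\mapsto\Psi(\xi,v)-a\cdot v$.

By hypothesis, the minimum is at most $9/16$. At the minimizer we therefore have $\Psi\leq9/16+\sqrt\Psi/8$, so $\Psi\leq1$. This gives the two bounds.

The graph lies in $V=\{\nabla_v\Psi=a\}$, which has dimension $n$ and is defined by polynomials of degree at most $2\Delta$. Cut $[-1,1]^K$ into cubes of side at most $\eta/\sqrt K$, using $s\leq4K^{3/2}/\eta$ hyperplanes. Each sign condition of these hyperplanes meets $[-1,1]^K$ in a set of diameter at most $\eta$. By the bound above, at most $(4s+1)^n(4\Delta)^K$ sign conditions occur on $V$.
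\end{proof}

\end{document}
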